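\documentclass[lettersize,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newcommand{\F}{\mathbb F}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Core}{\operatorname{Core}}
\newcommand{\epsBP}{\epsilon_{\mathrm{BP}}}
\newcommand{\epsres}{\epsilon_{\mathrm{res}}}
\newcommand{\wex}{w_{\mathrm{ex}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Limits of Low-Weight Redundant Checks for Peeling Decoding: A Short Proof up to Linear Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider a random regular low-density parity-check (LDPC) code on the
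binary erasure channel, decoded by peeling with all dual codewords up to
a given weight. Zhu recently proved that, for weights below a certain
multiple of $\log n$, this decoder has the same threshold as ordinary
peeling and still fails on some uniquely decodable erasure patterns. We
give a short proof of these results that also covers much larger weights.
The threshold is unchanged for every weight bound $o(n)$, and uniquely
decodable stopping sets of linear size persist up to a weight linear in
$n$. Hence the row weight needed for peeling to match maximum-likelihood
decoding is $\Theta(n)$, which answers a question of Zhu. The main
observation is that ordinary peeling can simulate all the low-weight
checks once a small fraction of the erased symbols is revealed to it.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Decoding a linear code on the binary erasure channel (BEC) amounts to
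solving a linear system in the erased symbols. Maximum-likelihood (ML)
decoding recovers them precisely when the erased columns of a parity-check
matrix are linearly independent. For low-density parity-check (LDPC) codes
one usually runs the cheaper peeling decoder, the form that belief
propagation (BP) takes on this channel~\cite{RU01,RU08}. It uses only
equations with a single remaining unknown, so it can halt on a
\emph{stopping set} even though the system has a unique
solution~\cite{Di02}.

Appending dual codewords to the parity-check matrix leaves the code
unchanged and can destroy stopping sets~\cite{SV06,HT07,HS08}. With enough
of them, peeling corrects everything that ML decoding corrects, and for a
code of dimension $k$ rows of weight at most $k+1$
suffice~\cite{HS08,WA08}. To find out whether much lighter rows would do,
one gives the decoder the \emph{low-weight dual closure} $H_{\le W}(C)$,
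which lists every nonzero dual codeword of weight at most $W$.

Zhu~\cite{Zhu26} studied this decoder for random simple $(\ell,r)$-regular
codes of length $n$ with $3\le\ell<r$. For an explicit constant
$c_*=c_*(\ell,r)$, any fixed $\gamma>0$, and
$r\le W\le(c_*-\gamma)\log n$, that paper proves three results. The
closure has the same threshold as the original matrix. It has a uniquely
decodable stopping set of linear size. Finally, in any matrix for which
peeling matches ML decoding, the rows heavier than $(c_*-\gamma)\log n$
cover linearly many coordinates. The true order of the necessary row
weight, between $\log n$ and $n$, is left open there.

In this paper we give a short proof of all three results. It yields the
first for every $W=o(n)$ and the other two for $W=\kappa n$ with a constant
$\kappa>0$, so the necessary row weight is linear. The idea is as follows.
A low-weight dual word is a sum of few original checks, and the part of
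the Tanner graph around these checks is nearly a forest. If such a word
helps a stalled decoder, we reveal a few symbols to break the cycles in
that part, and ordinary peeling then clears the \emph{whole} part. Each
revealed symbol is paid for by many recovered ones, so only a small
fraction of the symbols is ever revealed. It remains to see that this
little help does not rescue ordinary peeling. For random erasures above
the threshold, this is a union bound. For erasures that form a column
basis, it is a count of checks against variables.

The closest work is~\cite{Zhu26}, and we keep its outline: write dual words
as short sums, delete a small set of coordinates, and peel again. We also
take from it the two-leaves argument for trees and the counting idea in
Lemma~\ref{lem:localization}. The difference lies in the deleted set.
In~\cite{Zhu26} it is chosen in advance to cover all short cyclic
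configurations that could be harmful. This calls for a classification and
enumeration of these configurations and for an estimate of the probability
that a cycle survives peeling, and it confines $W$ to a logarithmic range.
We choose the set adaptively and need none of these steps. We also do
without the degree profile and component structure of the residual graph,
the stability of the density-evolution fixed point, the maximum a
posteriori threshold, and the minimum distance of the ensemble.

Several of our tools come from earlier work. Bazzi and Audah~\cite{BA15}
studied the same closure for linear-programming decoding. They use the
fact that long sums of checks are heavy, and they show for that decoder
that a sublinear number of help bits leaves the threshold of a good
expander unchanged. Heaviness of long sums is also central to the
property-testing lower bound of Ben-Sasson, Harsha, and
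Raskhodnikova~\cite{BHR05}; see \cite[App.~A]{LK26} for related recent
estimates. Peeling with guessed symbols goes back at least to Pishro-Nik
and Fekri~\cite{PF04} and underlies the Maxwell decoder~\cite{MMU08}. Our
expansion estimate is a variant of the usual one~\cite{SS96,BM01}, and our
tail bound for peeling uses the exponential lifetimes of Janson and
Luczak~\cite{JL07}.

Section~\ref{sec:model} fixes the notation, and Section~\ref{sec:results}
states the results. Section~\ref{sec:proofs} derives them from three
probabilistic lemmas, and Section~\ref{sec:conclusion} lists some remaining
questions. The three lemmas are proved in the appendix.

\section{Redundant parity checks of limited weight}
\label{sec:model}

Throughout, $3\le\ell<r$ are fixed and $n\to\infty$ through values for
which $m=\ell n/r$ is an integer. Constants may depend on $\ell$ and $r$,
and ``w.h.p.'' means with probability tending to one. Let $G_n$ be a
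uniformly random simple bipartite graph with a set $V=[n]$ of variables of
degree $\ell$ and a set $F$ of $m$ checks of degree $r$. We write
$N(\cdot)$ for neighborhoods in $G_n$. Its $m\times n$ incidence matrix
over $\F_2$ is $H_0$, and the code is $C_n=\ker H_0$. For $J\subseteq F$,
let $h_J$ be the sum of the rows of $H_0$ indexed by $J$. Thus $\supp(h_J)$
consists of the variables with an odd number of neighbors in $J$, and
every word of $C_n^\perp$ has this form.

A \emph{stopping set} of a binary matrix $H$ is a set of coordinates that
meets the support of no row exactly once. Peeling an erasure set $E$
removes, one at a time, a coordinate that is the only remaining one in some
row. It ends at $\Core_H(E)$, the largest stopping set inside $E$. We put
$R_0(E):=\Core_{H_0}(E)$. For real $W$, the rows of $H_{\le W}(C_n)$ are
the nonzero words of $C_n^\perp$ of weight at most $W$. Lowering $W$
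removes rows and therefore preserves stopping sets.

Let $E_\epsilon$ contain each variable independently with probability
$\epsilon$, independently of $G_n$. The BP threshold $\epsBP$ is the
supremum of those $\epsilon$ for which the recursion
\begin{equation}
    x_0=\epsilon,\qquad
    x_{i+1}=\epsilon\bigl[1-(1-x_i)^{r-1}\bigr]^{\ell-1}
    \label{eq:de}
\end{equation}
tends to zero. The only result on LDPC codes that we quote is the standard
consequence of density evolution~\cite{RU01,RU08} that
\begin{equation}
    |R_0(E_\epsilon)|/n\xrightarrow{\Prob}0
    \qquad\text{for each fixed }\epsilon<\epsBP.
    \label{eq:below}
\end{equation}
Following~\cite{Zhu26}, we attach to a deterministic sequence
$W_\bullet=(W_n)$ the threshold
\[
    \epsres(W_\bullet):=\sup\Bigl\{\epsilon\in[0,1]:
    |\Core_{H_{\le W_n}(C_n)}(E_\epsilon)|/n\xrightarrow{\Prob}0\Bigr\}.
\]

A set of coordinates is \emph{coverable}, or uniquely decodable, if its
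columns in $H_0$ are linearly independent. A parity-check matrix $H$ for
$C_n$ is \emph{ML-exact} if $\Core_H(E)=\varnothing$ for all coverable $E$.
Let $\wex(C_n)$ be the least $W$ for which some ML-exact matrix has all row
weights at most $W$. Then $\wex(C_n)\le n$. Indeed, $C_n^\perp$ projects
onto $\F_2^E$ when $E$ is coverable, so $H_{\le n}(C_n)$ has no nonempty
coverable stopping set. Write $U_{>W}(H)$ for the union of the supports of
the rows of $H$ of weight greater than $W$.

\begin{proposition}
\label{prop:obstruction}
If $H$ is an ML-exact parity-check matrix for $C_n$, then $U_{>W}(H)$ meets
every nonempty coverable stopping set of $H_{\le W}(C_n)$.
\end{proposition}

\begin{proof}
Suppose that such a set $S$ avoids $U_{>W}(H)$. A nonzero row of $H$ either
is a row of $H_{\le W}(C_n)$ or misses $S$. Hence
$\Core_H(S)=S\ne\varnothing$, although $S$ is coverable.
\end{proof}

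\section{Main results}
\label{sec:results}

The first result says that checks of sublinear weight leave the threshold
where it is.

\begin{theorem}
\label{thm:threshold}
For every $\epsilon\in(\epsBP,1]$ there are $\kappa,\rho>0$ such that
w.h.p.
\[
    |\Core_{H_{\le\kappa n}(C_n)}(E_\epsilon)|\ge\rho n.
\]
If $W_n\ge r$ for all large $n$ and $W_n=o(n)$, then
$\epsres(W_\bullet)=\epsBP$.
\end{theorem}

The second provides large coverable stopping sets, even after an arbitrary
small set of coordinates has been forbidden.

\begin{theorem}
\label{thm:coverable}
There are $\kappa,\eta,\delta>0$, depending only on $(\ell,r)$, such that
w.h.p.\ the following holds. For every $Y\subseteq V$ with
$|Y|\le\delta n$, the matrix $H_{\le\kappa n}(C_n)$ has a coverable stopping
set of size at least $\eta n$ that is disjoint from $Y$.
\end{theorem}

\begin{corollary}
\label{cor:heavy}
With $\kappa$ and $\delta$ as in Theorem~\ref{thm:coverable}, w.h.p.\ every
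ML-exact parity-check matrix $H$ for $C_n$ satisfies
$|U_{>\kappa n}(H)|>\delta n$. In particular, w.h.p.
\[
    \kappa n<\wex(C_n)\le n.
\]
\end{corollary}

\begin{proof}
If $|U_{>\kappa n}(H)|\le\delta n$, then Theorem~\ref{thm:coverable} with
$Y=U_{>\kappa n}(H)$ contradicts Proposition~\ref{prop:obstruction}.
\end{proof}

These statements contain all the main results of~\cite{Zhu26}. Since
$(c_*-\gamma)\log n=o(n)$, Theorem~\ref{thm:threshold} gives Theorem~III.1
of that paper, and Theorem~\ref{thm:coverable} with $Y=\varnothing$ gives
its Theorem~III.2. Since $U_{>W}(H)$ grows as $W$ decreases,
Corollary~\ref{cor:heavy} gives its Corollary~III.3 and Theorem~III.4.

\section{Proofs of the main results}
\label{sec:proofs}

Subsection~A shows that revealing a few symbols lets ordinary peeling do
the work of all low-weight checks. Subsection~B shows that this much help
is insufficient above the BP threshold. Subsection~C completes the proofs.
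We use natural logarithms and write
$\psi(p):=-p\log p-(1-p)\log(1-p)$. Recall that for $0\le p\le1/2$,
\begin{equation}
    \sum_{i\le pM}\binom Mi\le e^{M\psi(p)},
    \qquad\text{and}\qquad
    \binom M{pM}\ge\frac{e^{M\psi(p)}}{M+1}
    \quad\text{if $pM$ is an integer}.
    \label{eq:entropy}
\end{equation}

\subsection{Localization and simulation of low-weight dual checks}

We need two properties of $G_n$, both proved by first-moment estimates in
Appendix~A. The first says that small sets of variables expand almost as
well as they would in a tree.

\begin{lemma}
\label{lem:expansion}
For every $\xi\in(0,1)$ there is $\alpha\in(0,1/(2r))$ such that w.h.p.\
some set $X\subseteq V$ with $|X|\le\log n$ has the following property.
Every nonempty $U\subseteq V\setminus X$ with $|U|\le\alpha n$ satisfies
\begin{equation}
    |N(U)|\ge(\ell-1-\xi)|U|+1.
    \label{eq:expansion}
\end{equation}
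\end{lemma}

The second says that light dual words come from small parts of the graph.

\begin{lemma}
\label{lem:localization}
For every $\alpha\in(0,1/2)$ there is $\kappa>0$ such that w.h.p.\ every
word of $C_n^\perp$ of weight at most $\kappa n$ equals $h_J$ for some
$J\subseteq F$ with $|N(J)|\le\alpha n$. Moreover, w.h.p.\
$\rank H_0\ge m-3\log_2n$.
\end{lemma}

The next proposition is the main step. Once the two lemmas hold, its proof
is deterministic. One should think of $D$ as the set of revealed symbols.

\begin{proposition}
\label{prop:simulation}
For every $\delta\in(0,1)$ there is $\kappa>0$ such that w.h.p.\ the
following holds. For every $E\subseteq V$ there is $D\subseteq V$ with
$|D|\le\delta n$ such that $R_0(E\setminus D)$ is a stopping set of
$H_{\le\kappa n}(C_n)$.
\end{proposition}

\begin{proof}
Put $\xi:=\delta/2$. Take $\alpha$ and $X$ from Lemma~\ref{lem:expansion},
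and then $\kappa$ from Lemma~\ref{lem:localization}. Start with $D:=X$. We
enlarge $D$ in rounds until $S:=R_0(E\setminus D)$ is a stopping set of
$H_{\le\kappa n}(C_n)$.

If it is not one yet, there is $J\subseteq F$ with $|N(J)|\le\alpha n$ and
\begin{equation}
    |S\cap\supp(h_J)|=1.
    \label{eq:exactly-one}
\end{equation}
Let $U:=S\cap N(J)$. This set is nonempty, avoids $X$, and has at most
$\alpha n$ elements. Consider the subgraph formed by all edges of $G_n$
incident to $U$. A component with variable set $U'$ has $\ell|U'|$ edges,
and by~\eqref{eq:expansion} a spanning tree of it contains
\[
    |U'|+|N(U')|-1\ge(\ell-\xi)|U'|
\]
of them. So at most $\xi|U|$ edges of the subgraph lie outside a fixed
spanning forest. Add their variable endpoints to $D$, and let
$S'\subseteq S$ be the new value of $R_0(E\setminus D)$.

We claim that $S'\cap U=\varnothing$. Otherwise there is an edge between
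$S'$ and $J$. All such edges lie in the spanning forest, so they form a
forest with at least two leaves. No check is a leaf of it, because $S'$ is
a stopping set of $H_0$. Thus two variables of $S'$ have exactly one
neighbor in $J$ each. Both belong to $S\cap\supp(h_J)$, which
contradicts~\eqref{eq:exactly-one}.

The round has therefore added at most $\xi|U|$ elements to $D$ and removed
at least $|U|\ge1$ elements from $S$. As $S$ starts with at most $n$
elements, the procedure ends, and it ends with
$|D|\le\log n+\xi n\le\delta n$ for large $n$.
\end{proof}

\subsection{Stability of the residual under deletions}

Above the BP threshold, a small residual is exponentially unlikely. The
proof of this is in Appendix~B.

\begin{lemma}
\label{lem:tail}
For every $\epsilon\in(\epsBP,1)$ there are $\rho,c>0$ such that, for all
large $n$ and every fixed $A\subseteq V$ with $|A|\ge\epsilon n$,
\[
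    \Prob\{|R_0(A)|\le\rho n\}\le e^{-cn}.
\]
\end{lemma}

The exponential rate lets us treat all small deletions at once, including
those that depend on the graph. This gives another proof
of~\cite[Theorem~IV.6]{Zhu26}.

\begin{corollary}
\label{cor:stability}
For every $\epsilon\in(\epsBP,1]$ there are $\rho>0$ and $\delta\in(0,1/2)$
such that w.h.p.\ $|R_0(E_\epsilon\setminus D)|>\rho n$ for all
$D\subseteq V$ with $|D|\le\delta n$.
\end{corollary}

\begin{proof}
Fix $\epsilon'\in(\epsBP,\epsilon)$ and take $\rho,c$ from
Lemma~\ref{lem:tail} at $\epsilon'$. Choose $\delta\in(0,1/2)$ with
$\epsilon'+2\delta\le\epsilon$ and $\psi(\delta)<c$. W.h.p.\
$|E_\epsilon|\ge(\epsilon-\delta)n$. Condition on such a value of
$E_\epsilon$, which does not affect the law of $G_n$. There are at most
$e^{n\psi(\delta)}$ sets $D$, and each has
$|E_\epsilon\setminus D|\ge\epsilon'n$. The claim thus fails with
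conditional probability at most $e^{n\psi(\delta)-cn}=o(1)$.
\end{proof}

\subsection{Construction of the stopping sets and the main proofs}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Let $\epsilon>\epsBP$. Take $\rho$ and $\delta$ from
Corollary~\ref{cor:stability}, and then $\kappa$ from
Proposition~\ref{prop:simulation}. W.h.p.\ the proposition, applied to
$E_\epsilon$, gives a stopping set $R_0(E_\epsilon\setminus D)$ of
$H_{\le\kappa n}(C_n)$ inside $E_\epsilon$. By the corollary it has more
than $\rho n$ elements. This proves the first assertion.

Now let $r\le W_n=o(n)$. For $\epsilon>\epsBP$ we eventually have
$W_n\le\kappa n$, so the same set is a stopping set of $H_{\le W_n}(C_n)$.
For $\epsilon<\epsBP$, the rows of $H_{\le W_n}(C_n)$ include those of
$H_0$. The residual is then contained in $R_0(E_\epsilon)$,
and~\eqref{eq:below} applies. Hence $\epsres(W_\bullet)=\epsBP$.
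\end{proof}

For the second theorem we erase a column basis instead of a random set.
Coverability is then automatic, and no channel analysis is needed.

\begin{proof}[Proof of Theorem~\ref{thm:coverable}]
Apply Lemma~\ref{lem:expansion} with $\xi=1/2$, and call the resulting
constant $\eta$ and the exceptional set $X$. Put $\delta:=\eta/6$ and take
$\kappa$ from Proposition~\ref{prop:simulation}. Fix a graph for which
these two conclusions and the rank bound of Lemma~\ref{lem:localization}
hold. Let $B\subseteq V$ index a basis of the column space of $H_0$.

Given $Y$, apply Proposition~\ref{prop:simulation} to $B\setminus(X\cup Y)$
to obtain $D$, and set $A:=B\setminus(X\cup Y\cup D)$. Then $R_0(A)$ is a
stopping set of $H_{\le\kappa n}(C_n)$. It avoids $Y$, and it is coverable
because it lies in $B$. It remains to bound its size.

For large $n$,
\[
    |A|\ge m-3\log_2n-\log n-2\delta n\ge m-\eta n/2>\eta n,
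\]
where the last step uses $\eta<1/(2r)$. A peeling step removes one variable
from the erased set and at least one check from its neighborhood, namely
the check that was used. Every set $S$ reached while peeling $A$ with $H_0$
therefore satisfies
\[
    |N(S)|-|S|\le|N(A)|-|A|\le m-|A|\le\eta n/2.
\]
If $|R_0(A)|\le\eta n$, one of these sets has exactly
$\lfloor\eta n\rfloor$ elements. It avoids $X$, so~\eqref{eq:expansion} and
$\ell\ge3$ give
\[
    |N(S)|-|S|\ge\lfloor\eta n\rfloor/2+1>\eta n/2.
\]
This contradiction shows that $|R_0(A)|>\eta n$.
\end{proof}

\section{Concluding remarks}
\label{sec:conclusion}

For random regular LDPC codes, the whole family of dual checks of weight at
most $\kappa n$ is worth no more to the peeling decoder than $\delta n$
revealed symbols, where $\delta$ can be made arbitrarily small by
decreasing $\kappa$. Both the unchanged threshold and the failure of
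ML-exactness follow from this comparison. In particular, the classical
upper bound $k+1$ on the necessary row weight has the right order for this
ensemble.

We have not tried to optimize the constants, and those given by the proof
are small. It would be interesting to know whether $\wex(C_n)/n$ converges,
and how the threshold of $H_{\le\kappa n}(C_n)$ depends on $\kappa$.
Theorem~\ref{thm:threshold} shows only that this threshold tends to
$\epsBP$ as $\kappa\downarrow0$.

\appendix

All three lemmas are proved in the configuration model, in which the
$\ell n$ half-edges of the variables are matched uniformly at random to the
$rm=\ell n$ half-edges of the checks. Degrees count multiple edges, and the
entries of $H_0$ are edge multiplicities modulo two. Conditioned on being
simple, this multigraph is distributed as $G_n$. For fixed $\ell$ and $r$,
the probability that it is simple is bounded away from
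zero~\cite{BS13}. Passing to $G_n$ thus multiplies each failure probability
by at most a constant.

\subsection{Expansion and localization}

\begin{proof}[Proof of Lemma~\ref{lem:expansion}]
Put $K:=2^{\ell+1}er$ and choose $\alpha>0$ with $K(2r\alpha)^\xi\le1/2$,
so that $\alpha<1/(2r)$. Call a set $U$ of size $k\in[1,\alpha n]$
\emph{bad} if it violates~\eqref{eq:expansion}, and let $X$ be the union of
all bad sets.

Match the $\ell k$ half-edges of a fixed $k$-set $U$ one after another.
Call a step a \emph{repeat} if it reaches a check that was reached before.
Whatever the past, a step is a repeat with probability at most
$r\ell k/(\ell n-\ell k)\le2rk/n$. The number of repeats is
$\ell k-|N(U)|$. For a bad set this integer exceeds $(1+\xi)k-1$, so it is
at least $k+\lfloor\xi k\rfloor$. The positions of that many repeats can be
chosen in at most $2^{\ell k}$ ways. Hence the expected number of bad
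$k$-sets is at most
\[
    \Bigl(\frac{en}{k}\Bigr)^k2^{\ell k}
    \Bigl(\frac{2rk}{n}\Bigr)^{k+\lfloor\xi k\rfloor}
    \le K^k(2r\alpha)^{\xi k-1}
    \le\frac{2^{-k}}{2r\alpha}.
\]
It follows that $\E|X|\le\sum_{k\ge1}k2^{-k}/(2r\alpha)=O(1)$, and Markov's
inequality gives $|X|\le\log n$ w.h.p.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:localization}]
We first show that, for $J\subseteq F$ with $|J|=pm$ and for $u\in\F_2^n$,
\begin{equation}
    \Prob\{h_J=u\}\le\ell(\ell n+1)e^{-n\psi(p)}.
    \label{eq:point}
\end{equation}
The word $h_J+h_{F\setminus J}=h_F$ is not random: it is zero for even
$\ell$ and all ones for odd $\ell$. We may therefore assume that $p\le1/2$.
Arrange the half-edges of the variables in an $\ell\times n$ array with one
column per variable, and write a one at each half-edge matched to $J$. This
gives a uniformly random binary array with $p\ell n$ ones, whose rows add
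up to $h_J$ modulo two. An array whose rows add up to $u$ is determined by
the index of a heaviest row together with the other $\ell-1$ rows, and
those contain at most $p(\ell-1)n$ ones. By~\eqref{eq:entropy}, there are
at most $\ell e^{(\ell-1)n\psi(p)}$ such arrays, out of at least
$e^{\ell n\psi(p)}/(\ell n+1)$ in all. This proves~\eqref{eq:point}.

Since $\binom m{pm}\le e^{m\psi(p)}$, we obtain
\begin{equation}
    \E\,\#\{J:|J|=pm,\ h_J=u\}\le\ell(\ell n+1)e^{-(n-m)\psi(p)}.
    \label{eq:count}
\end{equation}
Exactly $2^{m-\rank H_0}$ sets $J$ have $h_J=0$. Summing~\eqref{eq:count}
over the $m+1$ sizes gives $\E\,2^{m-\rank H_0}=O(n^2)$, and the rank bound
follows from Markov's inequality.

Next put $\beta:=\alpha/\ell$ and choose $\kappa\in(0,1/2)$ with
$\psi(\kappa)<(1-\ell/r)\psi(\beta)$. Sum~\eqref{eq:count} over the at most
$e^{n\psi(\kappa)}$ words $u$ of weight at most $\kappa n$ and over the
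sizes with $\beta\le p\le1-\beta$. The total is $o(1)$. So w.h.p.,
$\wt(h_J)\le\kappa n$ implies that $J$ or $F\setminus J$ has fewer than
$\beta m$ checks, and hence fewer than $r\beta m=\alpha n$ neighbors. In
the first case we are done. In the second,
\[
    \wt(h_F)\le\wt(h_J)+\wt(h_{F\setminus J})\le(\kappa+\alpha)n<n.
\]
This forces $h_F=0$, so $F\setminus J$ generates the same word as $J$.
\end{proof}

\subsection{An exponential bound for peeling}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
Fix $\epsilon'\in(\epsBP,\epsilon)$. At $\epsilon'$, the
recursion~\eqref{eq:de} is nonincreasing and has a limit $x\in(0,1)$. With
$y:=1-(1-x)^{r-1}$ we have $x=\epsilon'y^{\ell-1}<\epsilon y^{\ell-1}$,
that is, $x^\ell<\epsilon(xy)^{\ell-1}$. We can thus fix $\rho>0$ with
\begin{equation}
    \rho<xy
    \qquad\text{and}\qquad
    x^\ell<\epsilon\rho^{\ell-1}.
    \label{eq:rho}
\end{equation}
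Put $a:=|A|$, $b:=\lceil\rho n\rceil$, and $t:=\log(1/x)$. Note that
$b\le a$, since $\rho<x<\epsilon$.

We expose the matching while peeling $A$, and call a check half-edge
\emph{live} until it has been matched. First match the $\ell(n-a)$
half-edges of the variables outside $A$, one at a time. Each such step
removes a uniformly random live half-edge. Then, as long as some check has
exactly one live half-edge, take the first such half-edge and expose its
partner; we call this removal \emph{forced}. The variable found in this way
is recovered, and matching its other $\ell-1$ half-edges makes $\ell-1$
further uniformly random removals. When $k$ variables remain erased,
$\ell k$ half-edges are live. Hence, on the way down to $b$ erased
variables, the removal made while $j$ half-edges are live is a random one
exactly when $j$ lies in the deterministic set
\[
    I:=\{\ell b+1,\dots,\ell n\}\setminus\{\ell k:b<k\le a\}.
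\]

As in~\cite{JL07}, we generate the random removals by giving the check
half-edges independent exponential lifetimes of rate one. A random removal
waits for the next live half-edge to expire and removes it. A forced
removal takes no time. By memorylessness, given the past, the expiring
half-edge is uniform among the $j$ live ones and the waiting time $\tau_j$
is exponential of rate $j$. If peeling halts early, draw the missing
$\tau_j$ independently with these rates. Then the $\tau_j$, $j\in I$, are
independent. If the number of erased variables ever reaches $b$, it does
so at time $T:=\sum_{j\in I}\tau_j$.

Call a check half-edge \emph{protected} if it and some other half-edge of
the same check both have lifetime greater than $t$. Let $Z$ be the number
of protected half-edges. None of them is removed by time $t$. Indeed, the
first one to be removed could not have expired, and its removal could not
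be forced while another protected half-edge of its check was live.
Consequently,
\begin{equation}
    |R_0(A)|\le\rho n
    \quad\Longrightarrow\quad
    Z\le\ell b\ \text{ or }\ T>t.
    \label{eq:dichotomy}
\end{equation}
We show that both events on the right are exponentially unlikely, uniformly
in $A$.

The variable $Z$ is a sum of $m$ independent terms in $[0,r]$, one per
check, and $\E Z=\ell nxy$. Since $\rho<xy$, Hoeffding's
inequality~\cite{Hoe63} gives, for large $n$,
\[
    \Prob\{Z\le\ell b\}
    \le\exp\Bigl(-\frac{2\ell^2(nxy-b)^2}{mr^2}\Bigr)=e^{-\Omega(n)}.
\]
For $T$ we have
\[
    \E T=\sum_{j\in I}\frac1j
    =\log\frac nb-\frac1\ell\log\frac ab+O(1/n)
    \le\frac1\ell\log\frac1{\epsilon\rho^{\ell-1}}+O(1/n).
\]
By~\eqref{eq:rho}, the constant on the right is less than $t$. So there is
a fixed $\theta\in(0,1)$ with $\E T\le(1-\theta)^2t$ for large $n$. Put
$s:=\theta\rho n$, so that $s/j\le\theta$ for all $j\in I$. Using
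$(1-z)^{-1}\le e^{z/(1-\theta)}$ for $0\le z\le\theta$, we get
\[
    \Prob\{T>t\}
    \le e^{-st}\prod_{j\in I}\Bigl(1-\frac sj\Bigr)^{-1}
    \le\exp\Bigl(-st+\frac{s\,\E T}{1-\theta}\Bigr)
    \le e^{-\theta^2\rho tn}.
\]
Together with~\eqref{eq:dichotomy}, this proves the lemma.
\end{proof}

\end{document}
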